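\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defin}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\DM}{\mathcal{D}_M}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\PR}{(\mathcal{R})}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[]{Division of ultradistributions by analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real-analytic functions $\varphi$ of $n$ variables for which the division theorem of H\"ormander and \L ojasiewicz remains true in a Gevrey class or, more generally, in a strongly regular Denjoy-Carleman class $\CM$. The ideal $\varphi\,\CM$ is closed, and every ultradistribution can be divided by $\varphi$, exactly when the polynomials obtained as limits of real rescalings of $\varphi$ have no irreducible factor without real zeros. In particular, the answer does not depend on $M$. The proof combines holomorphic approximation with an induction on scales. The criterion is made explicit for isolated zeros and for functions of two variables.
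\end{abstract}

\maketitle

\section*{Introduction}
A distribution can always be divided by a real-analytic function $\varphi$ that is not identically zero. This answer to a question of L.~Schwartz was obtained by L.~H\"ormander \cite{Ho1} for polynomials and by S.~\L ojasiewicz \cite{Loj} in general. It amounts to the fact that $\varphi$ generates a closed ideal of $\Cinf$.

In Gevrey classes the theorem breaks down, already for $\varphi=x_1^2+x_2^4$: a smooth function $g$ can be less regular than the product $\varphi g$. One is thus led to ask which analytic functions generate closed ideals in a Denjoy-Carleman class $\CM$ or, dually, which ones divide all ultradistributions. V.~Thilliez \cite{Th1, Th2} gave a sufficient condition and settled the case of an isolated zero in the plane. J.~Chaumat and A.-M.~Chollet \cite{CC} treated hyperbolic polynomials. As far as we know, no criterion valid for an arbitrary $\varphi$ has been found.

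Our method comes from a different question. By a theorem of H.~Joris \cite{Jor}, a function is smooth as soon as its square and its cube are. The \emph{MathOverflow} contributor ``fedja'' \cite{Fed} found a proof by holomorphic approximation, which Thilliez \cite{Th4} carried over to Denjoy-Carleman classes; see also \cite{NRS}. In that proof, regularity is read off from bounded holomorphic approximants at every scale. Estimates pass from the real to the complex domain at the cost of a fractional power, which the moderate growth of $M$ absorbs. A quotient of approximants is then made holomorphic by means of a Cauchy integral, and the main task is to show that this correction is small.\\

We use this scheme to solve the division problem in every dimension. Call \emph{localization} of $\varphi$ any polynomial that arises as a normalized limit of functions $\zeta\mapsto\varphi(x+r\zeta)$, where the real point $x$ converges and $r$ tends to $0$. We prove that division by $\varphi$ is possible if and only if every irreducible factor of every localization has a real zero.

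In \cite{Fed, Th4}, the correction is small because two powers of one function satisfy an algebraic relation. No such relation is available here. Instead, we carry information from the scale $\theta r$ to the scale $r$ along the complex zero set of a localization, starting at its real points. This divides the exponent of the error by about $\ln(1/\theta)$, whereas moderate growth gains a power of $1/\theta$, so an induction on scales closes.\\

Here is the plan of the article.

Section \ref{classes} fixes the notation for weight sequences, function spaces and ultradistributions.

Section \ref{exposit} recalls earlier work, introduces localizations and states the main result (Theorem \ref{main}), followed by corollaries and examples.

Section \ref{technical} contains the tools, the principal one being an approximate division theorem for holomorphic functions close to a polynomial (Proposition \ref{key}). The proof of Theorem \ref{main} occupies Section \ref{final}.

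\section{Denjoy-Carleman classes and ultradistributions}\label{classes}
\subsection{Weight sequences}
Throughout, $M=(M_j)_{j\geq0}$ is a \emph{weight sequence}: it is nondecreasing and logarithmically convex, $M_0=1$, and $M_j^{1/j}\to\infty$. We put $m_j=M_{j+1}/M_j$. The sequence has \emph{moderate growth} if, for some $A\geq2$,
\begin{equation}\label{modg}
M_{j+k}\leq A^{j+k}M_jM_k\quad\text{for all }j,k.
\end{equation}
It is \emph{strongly regular} if, in addition,
\begin{equation}\label{snqa}
\sum_{j\geq k}\frac{1}{(j+1)m_j}\leq\frac{A}{m_k}\quad\text{for all }k.
\end{equation}
The Gevrey sequences $M_j=j!^{s-1}$, $s>1$, are strongly regular.

For $t>0$, set $h_M(t)=\inf_jt^jM_j$ and $\omega(t)=-\ln h_M(t)$. The function $\omega$ is nonnegative and nonincreasing, it tends to $\infty$ at $0$, and $M_j=\sup_tt^{-j}h_M(t)$. Condition \eqref{modg} gives $h_M(t)\leq\inf_jt^{2j}M_{2j}\leq h_M(At)^2$. By iteration, with $\beta=\ln2/\ln A$,
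\begin{equation}\label{gain}
\omega(\theta t)\geq\tfrac12\theta^{-\beta}\omega(t)\quad\text{for }t>0\text{ and }0<\theta\leq1.
\end{equation}
It follows that $\omega(t)\geq ct^{-\beta}$ for small $t$, hence $M_j\leq C^{j+1}j!^{1/\beta}$. It also follows that for each $c>0$ there is $C$ with $h_M(t)^c\leq h_M(Ct)$.

Let $\mu(t)$ be the number of indices $j$ with $m_j<1/t$. Then
\begin{equation*}
\omega(t)=\sum_{j\geq0}\ln^+\frac{1}{tm_j}=\int_t^\infty\mu(s)\frac{\ud s}{s},\qquad\text{and so}\quad\mu(t)\leq\omega(t/e).
\end{equation*}

\begin{lem}\label{doubling}
If $M$ is strongly regular and $\lambda\geq1$, there is a constant $C$ such that $\omega(t/\lambda)\leq C\omega(t)$ for small $t$.
\end{lem}
\begin{proof}
It is enough to treat $\lambda=2$. Let $k=\mu(t)$ and $l=\lceil e^{2A}(k+1)\rceil$. By \eqref{snqa}, we have $m_l^{-1}\ln\frac{l+2}{k+1}\leq A/m_k\leq At$, so $m_l\geq2/t$ and $\mu(t/2)\leq l$. Hence $\mu(t/2)\leq C\mu(t)$ for $t<1/m_0$. Integration gives $\omega(t/2)\leq C\omega(t)+C'$, and $\omega(t)\to\infty$.
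\end{proof}

\subsection{Function spaces}\label{spaces}
We write $B(x,r)$ for the open Euclidean ball of $\C^n$ and put $B_\R(x,r)=B(x,r)\cap\R^n$. For a smooth complex-valued function $f$, a set $X\subset\R^n$ and $\rho>0$, let
\begin{equation*}
\Vert f\Vert_{X,\rho}=\sup_{x\in X,\ \alpha\in\mathbb{N}^n}\frac{|\partial^\alpha f(x)|}{\rho^{|\alpha|}|\alpha|!\,M_{|\alpha|}}.
\end{equation*}
We omit $X$ when it is $\R^n$. The Leibniz formula gives $\Vert fg\Vert_{X,1}\leq\Vert f\Vert_{X,1/2}\Vert g\Vert_{X,1/2}$. If $H$ is holomorphic and bounded by $K$ at all points at distance less than $2\sqrt n\,s$ from $X$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
\Vert H\Vert_{X,1/2}\leq Ke^{\omega(s)}.
\end{equation}

For an open set $\Omega\subset\R^n$, the class $\CM(\Omega)$ consists of the smooth functions $f$ such that, for each compact $X\subset\Omega$, some $\Vert f\Vert_{X,\rho}$ is finite. Let $\DM(X)$ be the subspace of functions supported in $X$, and let $\DM(\Omega)$ be the union of these subspaces. All of them carry their usual topologies \cite{Kom}. The \emph{ultradistributions} are the elements of the dual space $\DM'(\Omega)$.

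We shall use the following facts, for strongly regular $M$. The spaces $\DM(X)$ and $\DM(\Omega)$ are (DFS)-spaces, and each of their bounded sets is bounded for one of the norms $\Vert\cdot\Vert_\rho$ \cite[Theorem 2.6]{Kom}. Closed subspaces of (DFS)-spaces are (DFS)-spaces, and the open mapping theorem holds between such spaces.

The next lemma is a form of the cutoff estimate of J.~Bruna \cite{Bru}.

\begin{lem}\label{cutoff}
Let $M$ be strongly regular. There is a constant $C_0$ such that, for small $s>0$, some function $\chi$ equal to $1$ on $B_\R(0,s)$ and supported in $\{|x|\leq2\sqrt n\,s\}$ satisfies $\Vert\chi\Vert_{1/2}\leq e^{C_0\omega(s)}$.
\end{lem}
\begin{proof}
Taking tensor products, we may assume $n=1$. Let $k_0=\mu(s/8A)$. Put $a_j=s/2k_0$ for $j<k_0$ and $a_j=4/((j+1)m_j)$ for $j\geq k_0$. By \eqref{snqa}, $\sum a_j\leq s$. Convolve the indicator function of $[-3s/2,3s/2]$ with the uniform probability densities on all the intervals $[-a_j/2,a_j/2]$, as in \cite[Section 1.3]{Ho2}. The resulting function $\chi$ equals $1$ on $[-s,s]$, vanishes outside $[-2s,2s]$, and satisfies $|\chi^{(k)}|\leq\prod_{j<k}(2/a_j)$. Therefore
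\begin{equation*}
\Vert\chi\Vert_{1/2}\leq\max_{k\leq k_0}\frac{(8k_0/s)^k}{k!\,M_k}\leq e^{k_0+\omega(s/8)}.
\end{equation*}
Since $k_0\leq\omega(s/8Ae)$, Lemma \ref{doubling} completes the proof.
\end{proof}

\section{Division by an analytic function}\label{exposit}
From now on, $\Omega$ is a connected open subset of $\R^n$ and $\varphi:\Omega\to\C$ is real-analytic and not identically zero. The same letter denotes its holomorphic extension.

\subsection{Background and known results}
\L ojasiewicz's theorem states that $\varphi\,\Cinf(\Omega)$ is closed in $\Cinf(\Omega)$; see \cite{Loj} or \cite[Chapter VI]{Mal}. For strongly regular classes, it was shown in \cite{Th1} that polynomials need not generate closed ideals, but that homogeneous polynomials with an isolated real critical point do. For an isolated zero in $\R^2$, the paper \cite{Th2} expresses the loss of regularity in division through a \L ojasiewicz exponent, which measures the contact between $\R^2$ and the complex zero set. The ideal is closed precisely when this exponent is $1$. Division by hyperbolic polynomials takes place without loss \cite{CC}, and the related question of dividing functions that are flat on the zero set is studied in \cite{Th3}.

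\subsection{Localizations}
For $x\in\Omega$ and small $r>0$, we set
\begin{equation*}
N(x,r)=\sup_{B_\R(x,r)}|\varphi|\quad\text{and}\quad\varphi_{x,r}(\zeta)=\frac{\varphi(x+r\zeta)}{N(x,r)}.
\end{equation*}

\begin{defin}
A \emph{localization} of $\varphi$ at $a\in\Omega$ is a limit, locally uniform on $\C^n$, of a sequence $\varphi_{x_\nu,r_\nu}$ with $x_\nu\in\Omega$, $x_\nu\to a$ and $r_\nu\to0$. The set of these limits is denoted by $\mathcal{L}_a$.
\end{defin}

The name is borrowed from H\"ormander's localizations at infinity \cite[Section 10.2]{Ho2}. Similar limit varieties occur in the work of Braun, Meise and Taylor \cite{BMT} on Phragm\'en-Lindel\"of conditions.

\begin{lem}\label{compact}
Let $d$ be the order of vanishing of $\varphi$ at $a$. There is $c>0$ such that
\begin{equation}\label{lower}
N(x,r)\geq cr^d\quad\text{for }(x,r)\text{ close to }(a,0).
\end{equation}
Every sequence $\varphi_{x_\nu,r_\nu}$ as above has a convergent subsequence, and $\mathcal{L}_a$ is a compact set of non-zero polynomials of degree at most $d$.
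\end{lem}
\begin{proof}
For $x$ near $a$, the Taylor polynomial of degree $d$ of $\zeta\mapsto\varphi(x+r\zeta)$ has a coefficient of modulus at least $c'r^d$, and the remainder is $O(r^{d+1})$ on bounded sets. All norms on polynomials of degree at most $d$ are equivalent, whence \eqref{lower}. Thus, on each bounded set, $\varphi_{x,r}$ differs by $O(r)$ from a polynomial of degree at most $d$ whose supremum on $B_\R(0,1)$ is $1+O(r)$. This gives the convergent subsequences and the boundedness of $\mathcal{L}_a$. A diagonal argument shows that $\mathcal{L}_a$ is closed.
\end{proof}

\begin{defin}
The function $\varphi$ has property $\PR$ at $a$ if, for every $p\in\mathcal{L}_a$, each irreducible factor of $p$ in $\C[\zeta_1,\dots,\zeta_n]$ vanishes at some point of $\R^n$.
\end{defin}

Constant localizations have no irreducible factor and impose no condition.

\begin{rem}\label{simple}
By extraction of subsequences, a product of analytic germs has property $\PR$ if and only if each factor has it. Next, let $\varphi_d$ be the homogeneous part of lowest degree of $\varphi$ at $a$. If $(x_\nu-a)/r_\nu$ tends to a point $\xi$, the limit of $\varphi_{x_\nu,r_\nu}$ is a multiple of $\varphi_d(\xi+\zeta)$, and all its irreducible factors vanish at $-\xi$. Hence only sequences with $r_\nu=o(|x_\nu-a|)$ need to be examined. If $\varphi_d$ has no real zero other than $0$, these sequences have constant limits, and $\PR$ holds.
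\end{rem}

\subsection{The division theorem}
\begin{thm}\label{main}
Let $M$ be a strongly regular weight sequence. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The function $\varphi$ has property $\PR$ at every point of $\Omega$.
\item[(ii)] If $g\in\Cinf(\Omega)$ and $\varphi g\in\CM(\Omega)$, then $g\in\CM(\Omega)$.
\item[(iii)] The ideal $\varphi\,\CM(\Omega)$ is closed in $\CM(\Omega)$.
\item[(iv)] For every $T\in\DM'(\Omega)$, there is $S\in\DM'(\Omega)$ with $\varphi S=T$.
\end{enumerate}
\end{thm}

Before turning to the proof, we illustrate the criterion.

\begin{rem}
Condition (i) does not involve $M$. Thus, if division by $\varphi$ is possible in one Gevrey class, it is possible in all strongly regular classes. The implication (i)$\Rightarrow$(ii) requires only moderate growth, so it also applies to quasianalytic classes with that property. We do not address the optimal loss of regularity when (i) fails, nor ideals with several generators.
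\end{rem}

The next two corollaries extend the closedness criterion of \cite{Th2}, first to all dimensions and then to arbitrary zero sets in the plane.

\begin{cor}
Assume that the real zeros of $\varphi$ are isolated. The conditions of Theorem \ref{main} hold if and only if, at each of these zeros, the form $\varphi_d$ vanishes nowhere on $\R^n\setminus\{0\}$.
\end{cor}
\begin{proof}
Sufficiency follows from Remark \ref{simple}. Conversely, suppose that the zero is $a=0$ and that $\varphi_d(\xi)=0$ for a real $\xi\neq0$. Let $\delta(x)$ be the distance from $x$ to the complex zero set of $\varphi$. Since $t^{-d}\varphi(t\zeta)\to\varphi_d(\zeta)$, Hurwitz's theorem gives $\delta(t\xi)=o(t)$. For large $\nu$, start from a real point $x$ with $0<|x|\leq1/\nu$ and $\delta(x)\leq|x|/\nu^2$. Whenever the current point $y$ is within distance $\nu\delta(y)$ of a real point where $\delta<\delta(y)/2$, move to that point. The total displacement is at most $|x|/2$, so $\delta$ stays bounded away from $0$ and the process stops, at a point $x_\nu$. Put $r_\nu=\delta(x_\nu)$. Then $\varphi_{x_\nu,r_\nu}$ has a zero on the unit sphere of $\C^n$, and none at distance less than $1/2$ from $B_\R(0,\nu)$. Any limit is a non-constant polynomial without real zeros, so $\PR$ fails.
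\end{proof}

\begin{cor}\label{plane}
Let $n=2$. The conditions of Theorem \ref{main} hold if and only if, at each real zero of $\varphi$, every branch of the complex curve $\varphi=0$ either has a non-real tangent line or is the complexification of a smooth real curve.
\end{cor}
\begin{proof}
By Remark \ref{simple}, we may assume that $\varphi$ is an irreducible germ at $0$. Then $\varphi_d$ is a power of a linear form. If the tangent is not real, that remark gives $\PR$. If the branch is smooth and real, the localizations are multiples of real affine functions, and $\PR$ holds again.

In the remaining case, a real linear change of variables brings the branch to the form $x_1=s^d$, $x_2=\sum_{k>d}a_ks^k$. If $x_2$ were real whenever $s^d$ is real, the non-zero $a_k$ would be real with $k$ divisible by $d$, and the branch would be smooth and real. So there are real numbers $t\to0$ such that the branch contains a graph $x_2=w(x_1)$ over the disk $|x_1-t|<|t|/2$, with $w=o(t)$, $w'=o(1)$ and $\Im w(t)\neq0$. Take $x=(t,\Re w(t))$ and $r=|\Im w(t)|$. The rescaled graphs tend to one of the lines $\zeta_2=\pm i$. Hence some localization is divisible by $\zeta_2\mp i$, and $\PR$ fails.
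\end{proof}

\begin{exam}
Property $\PR$ holds everywhere for a real polynomial of degree at most $1$ in each variable, such as the determinant or the Pfaffian of a generic matrix. Indeed, its localizations are of the same kind. An irreducible factor $q$ of one of them is proportional to $\bar q$, since $q$ and $\bar q$ involve the same variables. So $q$ is real up to a constant and has degree $1$ in some variable, and therefore it has a real zero. Property $\PR$ also holds for holomorphic functions on open subsets of $\C^m=\R^{2m}$, because the factors of their localizations are holomorphic polynomials.
\end{exam}

\begin{exam}
Division by $x_1^2-x_2^3$ is not always possible, by Corollary \ref{plane}. The same is true of the Whitney umbrella $x_1^2-x_2^2x_3$, for which the choice $x=(0,t^2,-t^2)$, $r=t^3$ produces $\zeta_1^2+1$. It is not enough that a localization itself have real zeros. For $x_1(x_1^2+x_2^2+x_3^4)+x_3^8$, the choice $x=(0,0,t)$, $r=t^2$ produces $\zeta_1(\zeta_1^2+\zeta_2^2+1)$, and division fails because of the second factor.
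\end{exam}

\section{Preparations}\label{technical}
\subsection{Propagation of smallness}
\begin{lem}\label{two}
Let $K>0$ and $0<\delta\leq1$.
\begin{enumerate}
\item[(a)] There is an absolute constant $\tau\in(0,1)$ with the following property. If $x$ is real, $H$ is holomorphic in $B(x,r)$ with $|H|\leq K$, and $|H|\leq K\delta$ on $B_\R(x,r)$, then $|H|\leq K\delta^\tau$ in $B(x,r/2)$.
\item[(b)] Let $V$ be a connected complex manifold, $W\subset V$ a non-empty open set and $X\subset V$ a compact set. There is $c>0$, depending only on $V$, $W$ and $X$, such that every holomorphic function $H$ with $|H|\leq K$ in $V$ and $|H|\leq K\delta$ in $W$ satisfies $|H|\leq K\delta^c$ on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ and $v$ be real vectors with $|u+iv|<r/2$. Since $|u+tv|\leq(1+|t|^2)^{1/2}|u+iv|$, the function $t\mapsto H(x+u+tv)$ is holomorphic for $|t|<\sqrt3$. The two-constants theorem in the upper half-disk, applied at $t=i$, gives (a). Part (b) follows from Hadamard's three-circles theorem along finitely many chains of coordinate balls.
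\end{proof}

\subsection{Holomorphic approximation of ultradifferentiable functions}
The following statement is a version, on balls of $\R^n$, of the characterization of $\CM$ in \cite[Section 3.3]{Th4}. The proof of (b) is the telescoping argument of that paper.

\begin{prop}\label{approx}
\begin{enumerate}
\item[(a)] If $\Vert f\Vert_{B_\R(x,r),\rho}\leq K$, there is a polynomial $F$ with $|F|\leq2K$ in $B(x,r)$ and $|f-F|\leq Kh_M(2\sqrt n\,\rho r)$ on $B_\R(x,r)$.
\item[(b)] Assume that $M$ has moderate growth, and let $g$ be smooth near a compact set $X$. Suppose that there are positive constants $c$, $A_1$, $r_0$ and an integer $m\geq0$ such that, for all $x\in X$ and $0<r\leq r_0$, some function $G$ holomorphic in $B(x,r)$ satisfies
\begin{equation*}
|G|\leq r^{-m}\text{ in }B(x,r),\qquad|g-G|\leq h_M(A_1r)^c\text{ on }B_\R(x,r).
\end{equation*}
Then $\Vert g\Vert_{X,\rho}<\infty$ for some $\rho$.
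\end{enumerate}
\end{prop}
\begin{proof}
(a) Put $t=2\sqrt n\,\rho r$ and choose $j$ with $h_M(t)=t^jM_j$. By logarithmic convexity, $t^kM_k\leq1$ for $k\leq j$. Let $F$ be the sum of the terms of degree less than $j$ in the Taylor series of $f$ at $x$. The term of degree $k$ is bounded by $K2^{-k}t^kM_k$ in $B(x,r)$, and the remainder by $Kt^jM_j$ on $B_\R(x,r)$.

(b) We may assume $r_0\leq1$. Fix $x\in X$, and let $G_k$ correspond to $r_k=2^{-k}r_0$. By Lemma \ref{two} and \eqref{gain}, we have
\begin{equation*}
|G_{k+1}-G_k|\leq Cr_k^{-m}h_M(A_1r_k)^{c\tau}\leq Cr_k^{-m}h_M(A_2r_k)\quad\text{in }B(x,r_k/4),
\end{equation*}
with constants independent of $x$ and $k$. Let $j=|\alpha|$. Cauchy's inequalities and the bound $h_M(t)\leq t^{j+m+1}M_{j+m+1}$ give
\begin{equation*}
|\partial^\alpha(G_{k+1}-G_k)(x)|\leq C^{j+1}j!\,M_{j+m+1}\,r_k.
\end{equation*}
We also have $|\partial^\alpha G_0(x)|\leq C^{j+1}j!$. In view of \eqref{modg}, it remains to check that $\partial^\alpha G_k(x)\to\partial^\alpha g(x)$. Let $P$ be the Taylor polynomial of $g$ at $x$, of a large degree $l$. Then $G_k-P$ is $O(r_k^l)$ on $B_\R(x,r_k)$ and $O(r_k^{-m})$ in $B(x,r_k)$. By Lemma \ref{two}, $\partial^\alpha(G_k-P)(x)=O(r_k^{\tau l-m-j})$, which tends to $0$ when $l$ is large enough.
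\end{proof}

\subsection{Division with a loss of regularity}
Our induction needs a crude starting estimate. It comes from resolution of singularities, as in Atiyah's proof of the division theorem \cite{At}. The same device is used for Denjoy-Carleman classes in \cite{BBB}.

\begin{lem}\label{crude}
If $g$ is smooth and $\varphi g$ belongs to a Gevrey class near $a$, then $g$ belongs to some Gevrey class near $a$.
\end{lem}
\begin{proof}
We use Hironaka's theorem in the following form \cite[Theorem 1.10]{BM}. There is a proper analytic map $\pi$ from an $n$-dimensional manifold onto a neighborhood of $a$ such that, in suitable local coordinates, both $|\varphi|^2\circ\pi$ and the Jacobian determinant $J$ of $\pi$ are monomials times non-vanishing analytic functions. The images of finitely many coordinate cubes $Q=[-1,1]^n$ cover a neighborhood of $a$, so we work on one of them. The function $(|\varphi|^2g)\circ\pi$ is Gevrey on $Q$, of some order $s$. Set
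\begin{equation*}
|v|_k=\max_{|\alpha|\leq k}\ \sup_Q\frac{|\partial^\alpha v|}{\rho^{|\alpha|}|\alpha|!^s}.
\end{equation*}
If $\rho$ is large, these norms of $(|\varphi|^2g)\circ\pi$ are bounded, and multiplication by any one of finitely many analytic functions is bounded for $|\cdot|_k$ uniformly in $k$. If $v_1=\partial_iv$, then $|v_1|_k\leq\rho(k+1)^s|v|_{k+1}$. The same holds if $v=y_iv_1$ with $v_1$ smooth, because $v_1(y)=\int_0^1\partial_iv(y_1,\dots,ty_i,\dots,y_n)\ud t$. By Cramer's rule, for any smooth $u$, the function $J\cdot(\partial_iu)\circ\pi$ is a combination of the $\partial_j(u\circ\pi)$ with fixed analytic coefficients. Hence there is an integer $l$ such that, for all $k$,
\begin{equation*}
|g\circ\pi|_k\leq C(k+l)^{sl}\quad\text{and}\quad|(\partial_iu)\circ\pi|_k\leq C(k+l)^{sl}|u\circ\pi|_{k+l}.
\end{equation*}
Applying the second inequality $j=|\alpha|$ times, and then the first one, we obtain $|\partial^\alpha g|\leq C^{j+1}((j+1)l)^{sl(j+1)}$ on $\pi(Q)$. This is a Gevrey estimate of order $sl$.
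\end{proof}

\subsection{Approximate division near a polynomial}
Suppose that all irreducible factors of a polynomial $p$ have real zeros. An entire function divisible by $p$ near the real points is then divisible by $p$ everywhere. We need a quantitative form of this fact that survives perturbations of $p$. The dependence of the exponent on $\theta$ is essential.

\begin{prop}\label{key}
Let $n\geq2$, and let $p$ be a non-zero polynomial each of whose irreducible factors has a real zero. There are numbers $R_p\geq2$ and $c_p\in(0,\ln2]$, and finitely many points $\xi_l\in B_\R(0,R_p-1)$, such that for every $\theta\in(0,\frac12]$ one can find $\eta>0$ and $C$ with the following property.

Let $\psi$ and $F$ be holomorphic in $B(0,R_p)$, with $|\psi-p|<\eta$ and $|F|\leq1$. Let $0<\delta\leq1$, and assume that for each $l$ there is a holomorphic function $G_l$ with
\begin{equation}\label{hyp}
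|F-\psi G_l|\leq\delta\quad\text{in }B(\xi_l,\theta/2).
\end{equation}
Then there is a function $G$ holomorphic in $B(0,2)$ such that
\begin{equation*}
|G|\leq C\quad\text{and}\quad|F-\psi G|\leq C\delta^{c_p/\ln(1/\theta)}\quad\text{in }B(0,2).
\end{equation*}
\end{prop}
\begin{proof}
If $p$ is constant, take $G=F/\psi$. Otherwise, let $m=\deg p$ and write $\zeta=(z,w)\in\C^{n-1}\times\C$. After a real rotation, $p$ contains the monomial $w^m$. Its distinct irreducible factors $q_l$ can then be taken monic in $w$. Let $\Delta(z)\not\equiv0$ be the discriminant of their product. Since $q_l$ is irreducible, the set $Y_l=\{q_l=0,\ \Delta\neq0\}$ is a connected complex manifold, and it is an unramified covering of $\{\Delta\neq0\}$. Let $Y$ be the disjoint union of the $Y_l$, and let $\xi_l=(z_l,w_l)$ be a real zero of $q_l$.

\emph{Step 1: choices independent of $\theta$.} In the hyperplane $\{v_1=1\}$ of $\C^{n-1}$, choose a ball $U$ (a point if $n=2$) on whose closure the lowest homogeneous part of $\Delta$ at $z_l$ does not vanish. For small $t_0>0$, we have $\Delta(z_l+t_0t^{m!}v)\neq0$ when $0<|t|<2$ and $v$ is near $\overline U$. The exponent $m!$ kills the monodromy, so the roots of $q_l(z_l+t_0t^{m!}v,\cdot)$ are single-valued holomorphic functions of $(t,v)$. They are bounded, hence extend to $t=0$. There they are constant in $v$, and one of them equals $w_l$. We obtain a holomorphic map $\pi_l$, defined near $\{|t|\leq1\}\times\overline U$, which is a local biholomorphism into $Y_l$ for $t\neq0$ and satisfies
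\begin{equation}\label{disc}
|\pi_l(t,v)-\xi_l|\leq C_1|t|,\quad\text{with }C_1\geq1.
\end{equation}
The set $W_l=\pi_l(\{\frac14<|t|<\frac12\}\times U)$ is open in $Y_l$. Fix a closed ball $D\subset\{|z|<2,\ \Delta\neq0\}$ of positive radius. Fix also a connected, relatively compact open subset $V_l$ of $Y_l$ that contains $W_l$ and all points of $Y_l$ above $D$. Choose $R_1\geq3$ such that the roots of $p(z,\cdot)$ lie in $|w|<R_1-1$ for $|z|\leq3$. Finally, take $R_p$ so large that $B(0,R_p-1)$ contains the sets $V_l$, the sets $\pi_l(\{|t|\leq1\}\times\overline U)$ and $\{|z|\leq3,\ |w|\leq R_1\}$.

In the rest of the proof, $C$ and $\eta$ may depend on $\theta$, but the positive constants $c$ do not.

\emph{Step 2: residues along $Y$.} For $y=(z,w)\in Y$, let $\Gamma_y$ be the circle with center $w$ whose radius is the smaller of $\theta/8$ and one third of the distance from $w$ to the other roots of $p(z,\cdot)$. Put $t_1=\theta/4C_1\leq1/8$. Let $X$ be the union of the sets $\overline{V_l}$ and $\pi_l(\{t_1\leq|t|\leq1\}\times\overline U)$. It is a compact subset of $Y$. For $y\in X$, the function $|p(z,\cdot)|$ has a uniform positive lower bound on $\Gamma_y$, and so does $|\psi(z,\cdot)|$ if $\eta$ is small. For $0\leq j<m$, set
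\begin{equation*}
H_j(y)=\frac{1}{2\pi i}\int_{\Gamma_y}\frac{F(z,u)}{\psi(z,u)}\,u^j\ud u.
\end{equation*}
The contour can be kept fixed locally, so $H_j$ is holomorphic near $X$ in $Y$. Moreover $|H_j|\leq C$ on $X$.

If $y=\pi_l(t,v)$ with $|t|=t_1$, then by \eqref{disc} the closed disk bounded by $\Gamma_y$ lies in $B(\xi_l,\theta/2)$. We may thus replace $F$ by $F-\psi G_l$ in the integral, and \eqref{hyp} gives $|H_j(y)|\leq C\delta$. Apply the three-circles theorem to $t\mapsto H_j(\pi_l(t,v))$ in the annulus $t_1\leq|t|\leq1$. This yields
\begin{equation*}
|H_j|\leq C\delta^{\ln2/\ln(1/t_1)}\leq C\delta^{c/\ln(1/\theta)}\quad\text{in }W_l.
\end{equation*}
By Lemma \ref{two}(b) in $V_l$, the last bound holds, with a smaller $c$, at all points of $Y$ above $D$.

\emph{Step 3: the quotient.} Decrease $\eta$ so that, for $|z|\leq3$, the function $\psi(z,\cdot)$ is bounded away from $0$ on $R_1-1\leq|u|\leq R_1$ and has exactly $m$ zeros in $|u|<R_1-1$. Decrease it further so that, for $z\in D$, these zeros lie inside the circles $\Gamma_y$. The functions
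\begin{equation*}
S_j(z)=\frac{1}{2\pi i}\int_{|u|=R_1}\frac{F(z,u)}{\psi(z,u)}\,u^j\ud u
\end{equation*}
are holomorphic and bounded by $C$ for $|z|<3$. For $z\in D$, the value $S_j(z)$ is the sum of the $H_j(y)$ over the points $y$ above $z$. Step 2 and Lemma \ref{two}(b) therefore give
\begin{equation}\label{moments}
|S_j(z)|\leq C\delta^{c/\ln(1/\theta)}\quad\text{for }|z|\leq2\text{ and }0\leq j<m.
\end{equation}
We now define
\begin{equation*}
G(z,w)=\frac{1}{2\pi i}\int_{|u|=R_1}\frac{F(z,u)}{\psi(z,u)}\,\frac{\ud u}{u-w}.
\end{equation*}
This function is holomorphic and bounded by $C$ in $B(0,2)$. Fix $z$ and omit it from the notation. Write $\psi=EP$, where $P$ is the monic polynomial of degree $m$ with the same zeros as $\psi$ in $|u|<R_1$. The coefficients of $P$ are bounded. We have $|P|\geq1$ on $|u|=R_1$, so $|E|\leq C$ by the maximum principle. Cauchy's formula for $F/E$ gives
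\begin{equation*}
F(w)-\psi(w)G(w)=\frac{E(w)}{2\pi i}\int_{|u|=R_1}\frac{F(u)}{\psi(u)}\,\frac{P(u)-P(w)}{u-w}\ud u.
\end{equation*}
The right-hand side is a combination of $S_0,\dots,S_{m-1}$ with bounded coefficients, and \eqref{moments} finishes the proof.
\end{proof}

\section{Proof of the main result}\label{final}
\subsection{Reduction to two statements}\label{reduction}
We shall establish the following results.

\begin{prop}\label{suff}
Assume that $M$ has moderate growth and that $\varphi$ has property $\PR$ at $a$. If $g$ is smooth and $\varphi g$ is of class $\CM$ near $a$, then $g$ is of class $\CM$ near $a$.
\end{prop}

\begin{prop}\label{nec}
Assume that $M$ is strongly regular. Let $X\subset\Omega$ be a closed ball centered at $a$, and suppose that, for some $\rho$ and $C$,
\begin{equation}\label{apriori}
\Vert g\Vert_\rho\leq C\Vert\varphi g\Vert_1\quad\text{for all }g\in\DM(X).
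\end{equation}
Then $\varphi$ has property $\PR$ at $a$.
\end{prop}

Let us deduce Theorem \ref{main}. Proposition \ref{suff} gives (i)$\Rightarrow$(ii). Under (ii), we have $\varphi\,\CM(\Omega)=\CM(\Omega)\cap\varphi\,\Cinf(\Omega)$, so (iii) follows from \L ojasiewicz's theorem.

Assume (iii), and let $X\subset\Omega$ be a closed ball. The zero set of $\varphi$ is nowhere dense, so multiplication by $\varphi$ is injective on $\DM(X)$ and its range is the closed subspace $\DM(X)\cap\varphi\,\CM(\Omega)$. By the facts recalled in Section \ref{spaces}, it is an isomorphism onto its range. Given $T\in\DM'(\Omega)$, the Hahn-Banach theorem provides a continuous linear form $S_X$ on $\DM(X)$ with $S_X(\varphi g)=T(g)$. Take a locally finite family of such balls $X_i$ and a partition of unity $\chi_i\in\DM(X_i)$. Then $S(g)=\sum_iS_{X_i}(\chi_ig)$ defines a solution of $\varphi S=T$, which proves (iv).

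Finally, assume (iv). Since $T(g)=S(\varphi g)$, every ultradistribution $T$ is bounded on the set $\{g\in\DM(X):\Vert\varphi g\Vert_1\leq1\}$. This set is therefore bounded in $\DM(\Omega)$, hence for some norm $\Vert\cdot\Vert_\rho$. This is \eqref{apriori}, and Proposition \ref{nec} gives (i).

\subsection{Construction of approximants}
We begin the proof of Proposition \ref{suff}. Adding a variable if necessary, we assume $n\geq2$. Let $d$ be the order of $\varphi$ at $a$, put $f=\varphi g$, and fix $\rho$ such that the corresponding norm of $f$ is finite near $a$. We say that $g$ is \emph{$L$-approximable at $(x,r)$} if some function $G$ holomorphic in $B(x,r)$ satisfies
\begin{equation*}
|G|\leq r^{-d-1}\text{ in }B(x,r),\qquad|g-G|\leq e^{-L}\text{ on }B_\R(x,r).
\end{equation*}

The class $\CM$ is contained in a Gevrey class, so $g$ is Gevrey near $a$ by Lemma \ref{crude}. Apply Proposition \ref{approx}(a) to $g$ with a Gevrey sequence. We get a number $\gamma$, with $0<2\gamma<\beta$, such that $g$ is $r^{-2\gamma}$-approximable at every $(x,r)$ close enough to $(a,0)$.

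Proposition \ref{key} applies to each $p\in\mathcal{L}_a$. Choose $\theta_p\in(0,\frac12]$ so small that
\begin{equation}\label{theta}
\frac{\tau c_p}{8(d+1)\ln(1/\theta_p)}\geq\theta_p^\gamma,
\end{equation}
and let $\eta_p$ be the corresponding value of $\eta$. By Lemma \ref{compact}, there is a finite set $\mathcal{F}\subset\mathcal{L}_a$ such that, for every $(x,r)$ close enough to $(a,0)$,
\begin{equation}\label{close}
|\varphi_{x,r}-p|<\eta_p\text{ in }B(0,R_p)\quad\text{for some }p\in\mathcal{F}.
\end{equation}
Put $R=\max_{p\in\mathcal{F}}R_p$ and $A_1=2\sqrt n\,\rho R$. Let $r_0>0$ be small. For $0<r\leq r_0/2R$, define $\Lambda(r)$ as the supremum of the numbers $L$ such that $g$ is $L$-approximable at $(x,r)$ for all real $x$ with $|x-a|\leq r_0-2Rr$. If $r_0$ is small enough, we have
\begin{equation}\label{start}
\Lambda(r)\geq r^{-2\gamma}\quad\text{and}\quad\omega(A_1r)\geq r^{-2\gamma}.
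\end{equation}

\begin{lem}\label{step}
If $r_0$ is small enough, then for each $r\leq r_0/2R$ there is $p\in\mathcal{F}$ with
\begin{equation*}
\Lambda(r)\geq\theta_p^\gamma\min\big(\Lambda(\theta_pr),\omega(A_1r)\big).
\end{equation*}
\end{lem}
\begin{proof}
Fix a real $x$ with $|x-a|\leq r_0-2Rr$, and choose $p$ as in \eqref{close}. Write $\theta=\theta_p$ and $L=\frac12\min(\Lambda(\theta r),\omega(A_1r))$. As $\mathcal{F}$ is finite, it suffices to show that $g$ is $2\theta^\gamma L$-approximable at $(x,r)$. The constants $C$ below do not depend on $x$, $r$ or $r_0$. By \eqref{start}, $L\geq\frac12r^{-2\gamma}$. Hence, for small $r_0$, any fixed power of $e^{-L}$ absorbs such constants and fixed powers of $1/r$.

Proposition \ref{approx}(a) gives a polynomial $F$ and a constant $K\geq1$, depending only on $f$, such that
\begin{equation}\label{F}
|F|\leq K\text{ in }B(x,Rr),\qquad|f-F|\leq Ke^{-L}\text{ on }B_\R(x,Rr).
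\end{equation}
The real points $x_l=x+r\xi_l$ satisfy $|x_l-a|\leq r_0-2R\theta r$. So $g$ is $L$-approximable at $(x_l,\theta r)$, by some function $G_l$. The function $F-\varphi G_l$ is bounded by $Cr^{-d-1}$ in $B(x_l,\theta r)$ and by $Ce^{-L}$ on $B_\R(x_l,\theta r)$. Lemma \ref{two}(a) gives
\begin{equation*}
|F-\varphi G_l|\leq Cr^{-d-1}e^{-\tau L}\leq e^{-\tau L/2}\quad\text{in }B(x_l,\theta r/2).
\end{equation*}
We apply Proposition \ref{key} to $\psi=\varphi_{x,r}$ and to $\zeta\mapsto F(x+r\zeta)/K$, with $\delta=e^{-\tau L/2}$. Return to the original variables and use \eqref{lower}. We obtain a function $G$ holomorphic in $B(x,2r)$ with
\begin{equation*}
|G|\leq Cr^{-d}\leq r^{-d-1}\quad\text{and}\quad|F-\varphi G|\leq C\ve,\quad\text{where }\ve=\exp\Big(-\frac{\tau c_pL}{2\ln(1/\theta)}\Big).
\end{equation*}
Since $e^{-L}\leq\ve$, it follows from \eqref{F} that $|\varphi\,(g-G)|\leq C\ve$ on $B_\R(x,2r)$.

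It remains to remove the factor $\varphi$. Put $s=\ve^{1/(d+1)}$, so that $s\leq r/2$, and let $y\in B_\R(x,r)$. By \eqref{lower}, there is a real point $y'$ with $|y'-y|\leq s$ and $|\varphi(y')|\geq cs^d$. At this point, $|g-G|\leq Cs$. The gradient of $g-G$ is bounded by $Cr^{-d-1}$ on $B_\R(x,3r/2)$. Therefore
\begin{equation*}
|g(y)-G(y)|\leq Cr^{-d-1}s\leq s^{1/2}=\exp\Big(-\frac{\tau c_pL}{4(d+1)\ln(1/\theta)}\Big).
\end{equation*}
By \eqref{theta}, the right-hand side is at most $\exp(-2\theta^\gamma L)$.
\end{proof}

\subsection{Induction on scales}
Let $\kappa=\min_{p\in\mathcal{F}}\theta_p^\gamma$, and fix $r\leq r_0/2R$. Starting from $r_1=r$, Lemma \ref{step} produces a sequence with $r_{k+1}\leq r_k/2$ and
\begin{equation*}
r_k^\gamma\Lambda(r_k)\geq\min\big(r_{k+1}^\gamma\Lambda(r_{k+1}),\ \kappa r_k^\gamma\omega(A_1r_k)\big).
\end{equation*}
Since $\gamma\leq\beta$, inequality \eqref{gain} gives $r_k^\gamma\omega(A_1r_k)\geq\frac12r^\gamma\omega(A_1r)$. Hence, for every $k$,
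\begin{equation*}
r^\gamma\Lambda(r)\geq\min\big(r_k^\gamma\Lambda(r_k),\ \tfrac{\kappa}{2}r^\gamma\omega(A_1r)\big).
\end{equation*}
By \eqref{start}, $r_k^\gamma\Lambda(r_k)$ tends to $\infty$. We conclude that $\Lambda(r)\geq\frac{\kappa}{2}\omega(A_1r)$.

Thus, for $|x-a|\leq r_0/2$ and $r\leq r_0/4R$, the function $g$ has holomorphic approximants bounded by $r^{-d-1}$, with error at most $h_M(A_1r)^{\kappa/4}$. By Proposition \ref{approx}(b), $g$ is of class $\CM$ near $a$. This proves Proposition \ref{suff}.

\subsection{End of the proof}
We now prove Proposition \ref{nec}. Assume \eqref{apriori}, and suppose that a localization $p=\lim\psi_\nu$ at $a$, where $\psi_\nu=\varphi_{x_\nu,r_\nu}$, has an irreducible factor without real zeros. Write $p=qb$, where $q$ is a power of that factor and $b$ is a polynomial not divisible by it. There is a point $\zeta^*$ with $q(\zeta^*)=0$ and $b(\zeta^*)\neq0$. Moving a constant from $b$ to $q$, we assume $|b(\zeta^*)|=2$. By Hurwitz's theorem, there are points $\zeta_\nu\to\zeta^*$ such that, for large $\nu$,
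\begin{equation}\label{zero}
\psi_\nu(\zeta_\nu)=0\quad\text{and}\quad|b(\zeta_\nu)|\geq1.
\end{equation}
Put $R_0=2|\zeta^*|+1$ and $L_\nu=\omega(r_\nu)$. Let $R\geq R_0$ be a constant, to be chosen at the end. All limits below are taken as $\nu\to\infty$ with $R$ fixed.

Let $Q$ be the closed real ball with center $0$ and radius $2\sqrt n\,R$. Choose $\theta\in(0,1)$ such that $q$ has no zero on the compact set $Q'$ of complex points at distance at most $2\sqrt n\,\theta$ from $Q$. The functions $E_\nu=(p-\psi_\nu)/q$ satisfy $|E_\nu|\leq\eta_\nu$ on $Q'$, for some positive numbers $\eta_\nu\to0$. Let $k=k_\nu=\lceil L_\nu(\ln(1/\eta_\nu))^{-1/2}\rceil$. Then
\begin{equation}\label{k}
k=o(L_\nu),\quad\text{and}\quad\eta_\nu^k=O(e^{-\lambda L_\nu})\text{ for every }\lambda>0.
\end{equation}
Since $b-E_\nu=\psi_\nu/q$, the function
\begin{equation*}
G_\nu=\frac1q\sum_{j=0}^{k-1}b^jE_\nu^{k-1-j}
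\end{equation*}
is holomorphic near $Q'$ and satisfies $\psi_\nu G_\nu=b^k-E_\nu^k$. Let $\chi_\nu$ be the function of Lemma \ref{cutoff} for $s=Rr_\nu$. Writing $x=x_\nu+r_\nu\zeta$, we define
\begin{equation*}
g_\nu(x)=\frac{\chi_\nu(x-x_\nu)\,G_\nu(\zeta)}{N(x_\nu,r_\nu)}.
\end{equation*}
For large $\nu$, we have $g_\nu\in\DM(X)$ and
\begin{equation}\label{product}
\varphi(x)g_\nu(x)=\chi_\nu(x-x_\nu)\big(b(\zeta)^k-E_\nu(\zeta)^k\big).
\end{equation}
Lemma \ref{cutoff} and \eqref{cauchy} give
\begin{equation*}
\Vert\varphi g_\nu\Vert_1\leq e^{C_0\omega(Rr_\nu)}\big(C_R^k\,e^{\omega(Rr_\nu)}+\eta_\nu^k\,e^{\omega(\theta r_\nu)}\big),
\end{equation*}
where $C_R$ does not depend on $\nu$. The last term in the parentheses tends to $0$, by \eqref{k} and Lemma \ref{doubling}. Also $\omega(Rr_\nu)\leq2R^{-\beta}L_\nu$ by \eqref{gain}. With $C_1=2C_0+2$, the estimate \eqref{apriori} therefore yields
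\begin{equation*}
\Vert g_\nu\Vert_\rho\leq K_\nu,\quad\text{where }K_\nu=\exp\big((C_1R^{-\beta}+o(1))L_\nu\big).
\end{equation*}

By Proposition \ref{approx}(a) and Lemma \ref{doubling}, there are polynomials $P_\nu$ such that
\begin{equation*}
|P_\nu|\leq2K_\nu\text{ in }B(x_\nu,R_0r_\nu),\qquad|g_\nu-P_\nu|\leq K_\nu e^{-c_0L_\nu}\text{ on }B_\R(x_\nu,R_0r_\nu).
\end{equation*}
Here $c_0>0$ depends on $M$, $n$, $\rho$ and $R_0$, but not on $R$. Consider the holomorphic function
\begin{equation*}
H_\nu(\zeta)=b(\zeta)^k-(\varphi P_\nu)(x_\nu+r_\nu\zeta)
\end{equation*}
in $B(0,R_0)$. The cutoff in \eqref{product} equals $1$ for $\zeta\in B_\R(0,R_0)$, so $H_\nu=E_\nu^k+\varphi\,(g_\nu-P_\nu)$ there. After a change of the term $o(1)$ in $K_\nu$, we get $|H_\nu|\leq K_\nu$ in $B(0,R_0)$ and $|H_\nu|\leq K_\nu e^{-c_0L_\nu}$ on $B_\R(0,R_0)$. Now $|\zeta_\nu|<R_0/2$ for large $\nu$. Lemma \ref{two}(a) and \eqref{zero} give
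\begin{equation*}
1\leq|b(\zeta_\nu)|^k=|H_\nu(\zeta_\nu)|\leq\exp\big((C_1R^{-\beta}-\tau c_0+o(1))L_\nu\big).
\end{equation*}
Since $L_\nu\to\infty$, this is impossible once $R$ has been chosen with $C_1R^{-\beta}<\tau c_0$. Proposition \ref{nec} follows, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{BBB} A. Belotto da Silva, I. Biborski and E. Bierstone, \emph{Solutions of quasianalytic equations}, Selecta Math. (N.S.) \textbf{23} (2017), 2523--2552.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BMT} R. W. Braun, R. Meise and B. A. Taylor, \emph{The geometry of analytic varieties satisfying the local Phragm\'en-Lindel\"of condition and a geometric characterization of the partial differential operators that are surjective on $\mathcal{A}(\R^4)$}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1315--1383.

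\bibitem{Bru} J. Bruna, \emph{An extension theorem of Whitney type for non quasi-analytic classes of functions}, J. London Math. Soc. (2) \textbf{22} (1980), 495--505.

\bibitem{CC} J. Chaumat and A.-M. Chollet, \emph{Division par un polyn\^ome hyperbolique}, Canad. J. Math. \textbf{56} (2004), 1121--1144.

\bibitem{Fed} ``fedja'', answer on Joris's theorem, \emph{MathOverflow} (2018); see the account in \cite{Th4}.

\bibitem{Ho1} L. H\"ormander, \emph{On the division of distributions by polynomials}, Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem{Ho2} L. H\"ormander, \emph{The analysis of linear partial differential operators I, II}, Springer, Berlin, 1983.

\bibitem{Jor} H. Joris, \emph{Une $\Cinf$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.

\bibitem{Kom} H. Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

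\bibitem{Loj} S. \L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia Math. \textbf{18} (1959), 87--136.

\bibitem{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{NRS} D. N. Nenning, A. Rainer and G. Schindl, \emph{Nonlinear conditions for ultradifferentiability}, J. Geom. Anal. \textbf{31} (2021), 12264--12287.

\bibitem{Th1} V. Thilliez, \emph{On closed ideals in smooth classes}, Math. Nachr. \textbf{227} (2001), 143--157.

\bibitem{Th2} V. Thilliez, \emph{A sharp division estimate for ultradifferentiable germs}, Pacific J. Math. \textbf{205} (2002), 237--256.

\bibitem{Th3} V. Thilliez, \emph{\L ojasiewicz ideals in Denjoy-Carleman classes}, Studia Math. \textbf{217} (2013).

\bibitem{Th4} V. Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math. \textbf{75} (2020).

\end{thebibliography}

\end{document}
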